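# A short computation of the symmetric signature of Kleinian and cyclic singularities

Claude

*Autonomous unpublished manuscript*

## Introduction

One way to measure a singularity is to count the free summands in a natural sequence of modules over it. In prime characteristic, the Frobenius homomorphism provides such a sequence and leads to the *F-signature* of Huneke and Leuschke [HL02]. For the quotient by a small group $G$ of order prime to the characteristic, its value is $1/|G|$ by a theorem of Watanabe and Yoshida [WY04].

Brenner and Caminata [Cam16], [BC17] proposed an analogue which makes sense in every characteristic. We recall it for a two-dimensional complete normal local domain $(R,\mathfrak m,k)$. We write $(-)^*=\operatorname{Hom}_R(-,R)$, and $[L:M]$ for the multiplicity of an indecomposable module $M$ as a direct summand of $L$.

**Definition.** Let $\mathscr S^q:=\big(\operatorname{Sym}^q_R(\operatorname{Syz}^2_R(k))\big)^{**}$, and let $M$ be an indecomposable reflexive $R$-module. The *generalized symmetric signature* is the limit, if it exists,
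$$s_\sigma(R,M):=\lim_{N\to\infty}\frac{\sum_{q=0}^N[\mathscr S^q:M]}{\sum_{q=0}^N\operatorname{rank}_R\mathscr S^q}.$$
The *symmetric signature* is $s_\sigma(R):=s_\sigma(R,R)$. Using $\Omega_{R/k}^{**}$ in place of $\operatorname{Syz}^2_R(k)$, one gets the *differential symmetric signature* $s_{d\sigma}(R)$.

Our goal is a short proof of the main theorem of Caminata's thesis [Cam16, Theorems 4.4.7, 4.4.11 and 4.5.6]. Its Kleinian part also appears in [BC17]. Its cyclic part is due to Caminata and Katthän [CK16].

**Theorem.** *Let $R=k[\![u,v]\!]^G$ be a Kleinian or cyclic quotient singularity over an algebraically closed field $k$, with $G$ small and $|G|$ invertible in $k$. For every indecomposable maximal Cohen–Macaulay $R$-module $M$ we have*
$$s_\sigma(R,M)=\frac{\operatorname{rank}_RM}{|G|}.$$
*Moreover, $s_\sigma(R)=s_{d\sigma}(R)=1/|G|$.*

As in those works, we use the Auslander correspondence to replace $\operatorname{Syz}^2_R(k)$ by a representation of $G$. The theorem then comes down to the faithfulness of this representation. For the Klein groups, the thesis obtains this by writing down the invariants and their syzygies, one group at a time. The computation is done by hand in types $A$ and $D$, and with Macaulay2 for $E_6$, $E_7$ and $E_8$.

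We replace these computations by two observations.

1. The representation is faithful as soon as one relation over $k[\![u,v]\!]$ among the basic invariants has a coefficient of order one.
2. A Kleinian singularity is a double point with coordinates $x,y,z$, and the condition $G\subseteq\operatorname{SL}(2,k)$ forces $z$ to span the socle of $k[\![u,v]\!]/(x,y)$. Thus $uz\in(x,y)$, which is such a relation.

This argument treats all Klein groups at once, without writing down a group element or an invariant polynomial. It does not use the fundamental sequence, matrix factorizations, or the description of $\operatorname{Syz}^3_R(k)$ by Yoshino and Kawamoto [YK88]. In addition, one classical estimate replaces both the character computation of [Cam16, Section 4.4] and the lattice point count of [CK16].

The paper is organized as follows. In Section 1 we prove the two known lemmas that we need. Section 2 contains the two observations above. In Section 3 we deduce the theorem, and we show by an example that the formula for $s_\sigma$ fails for general quotient surface singularities. The results of [Cam16] on elliptic curves are independent of this theorem, and we do not discuss them.

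## Notation

- $k$ is an algebraically closed field, $S=k[\![u,v]\!]$, $\mathfrak n=(u,v)$, and $V=ku\oplus kv\cong\mathfrak n/\mathfrak n^2$.
- $G\subseteq\operatorname{GL}(V)$ is a finite group of order invertible in $k$. In particular, taking invariants is exact.
- $G$ is *small*. In dimension two this means that no $g\neq1$ fixes a non-zero vector of $V$. It is automatic if $G\subseteq\operatorname{SL}(V)$.
- $R=S^G$, with maximal ideal $\mathfrak m$. This is a two-dimensional complete normal local domain, and $S$ is finite over it.
- Representations are finite-dimensional over $k$. Reflexive modules are finitely generated, so over $R$ and $S$ they are the maximal Cohen–Macaulay modules.

## 1. The Auslander correspondence and symmetric powers

For a representation $W$ of $G$, let $\mathscr A(W):=(S\otimes_kW)^G$. The correspondence in the next lemma is due to Herzog [Her78] and Auslander [Aus86]. Part 3), and the use of the punctured spectrum to prove it, come from [BC17, Section 2].

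**Lemma 1.1.** *The functor $\mathscr A$ has the following properties.*

1) *If $F$ is a finite free $S$-module with a compatible action of $G$, then $F^G\cong\mathscr A(F/\mathfrak nF)$.*
2) *$\mathscr A$ gives a bijection between isomorphism classes of representations and of reflexive $R$-modules. It preserves direct sums and duals, $\mathscr A(k)=R$, and $\operatorname{rank}_R\mathscr A(W)=\dim_kW$.*
3) *$\big(\operatorname{Sym}^q_R\mathscr A(W)\big)^{**}\cong\mathscr A(\operatorname{Sym}^qW)$ for all $q\ge 0$.*

*Proof:* By Maschke's theorem, $F\to F/\mathfrak nF$ has an equivariant $k$-linear section. By Nakayama's lemma, this section induces an isomorphism $S\otimes_kF/\mathfrak nF\cong F$. This proves 1).

For the rest we use two standard facts.

- Over a two-dimensional normal local domain, restriction and global sections identify reflexive modules with vector bundles on the punctured spectrum. If a finitely generated module $L$ is locally free there, then its module of sections there is $L^{**}$ (see [BD08, Section 3]).
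- (Galois descent, [CHR65, Theorem 1.3].) Let $G$ act on a commutative ring $C$. Suppose that for each $g\ne1$ the elements $gc-c$, for $c\in C$, generate the unit ideal. Then $C^G\to C$ is finite étale. Extension of scalars and taking invariants are inverse equivalences between $C^G$-modules and equivariant $C$-modules, and they preserve finite locally free modules.

Let $\pi:Y\to X$ be the map between the punctured spectra of $S$ and $R$. For $g\neq1$ the map $g-1$ is invertible on $V$, so the elements $gs-s$ generate $\mathfrak n$. Hence descent applies to $S_f$ for every non-zero $f\in\mathfrak m$. It follows that $\pi$ is étale and that $\pi^*$ identifies vector bundles on $X$ with equivariant vector bundles on $Y$.

Reflexive $S$-modules are free. Therefore $F\mapsto F^G$ is an equivalence from equivariant finite free $S$-modules to reflexive $R$-modules. We saw that such an $F$ is determined by $F/\mathfrak nF$, so we get the bijection in 2).

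The bundle $\mathscr E$ on $X$ defined by $\mathscr A(W)$ satisfies $\pi^*\mathscr E\cong\mathscr O_Y\otimes_kW$. Pull-back preserves ranks, duals and symmetric powers. This completes 2) and gives
$$\big(\operatorname{Sym}^q_R\mathscr A(W)\big)^{**}\cong\Gamma(X,\operatorname{Sym}^q\mathscr E)\cong\Gamma(Y,\mathscr O_Y\otimes_k\operatorname{Sym}^qW)^G=\mathscr A(\operatorname{Sym}^qW).\qquad\square$$

The second lemma is a classical consequence of Molien's formula. Related asymptotic results can be found in [How89] and [Sym00], and the case $U=k$ for small groups in [BC19, Theorem 2.8].

**Lemma 1.2.** *Let $H$ be a finite group of order invertible in $k$. Let $W\neq0$ be a faithful representation of $H$, and let $U$ be an irreducible one. Then*
$$\lim_{N\to\infty}\frac{\sum_{q=0}^N[\operatorname{Sym}^qW:U]}{\sum_{q=0}^N\dim_k\operatorname{Sym}^qW}=\frac{\dim_kU}{|H|}.$$

*Proof:* We identify the group of $|H|$-th roots of unity in $k$ with the one in $\mathbb C$. The resulting (Brauer) characters satisfy the usual orthogonality relations.

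Let $r=\dim_kW$, and let $\chi_N$ be the character of $\bigoplus_{q\le N}\operatorname{Sym}^qW$. If $g\in H$ has eigenvalues $\lambda_1,\dots,\lambda_r$ on $W$, then
$$\sum_{N\geq0}\chi_N(g)\,t^N=\frac1{(1-t)(1-\lambda_1t)\cdots(1-\lambda_rt)}.$$
For $g=1$ we get $\chi_N(1)=\binom{N+r}{r}$. For $g\neq1$, some $\lambda_i$ is different from $1$, because $g$ is diagonalizable and $W$ is faithful. So all poles have order at most $r$. They lie on the unit circle, and partial fractions give $\chi_N(g)=O(N^{r-1})$.

The quotient in the statement equals
$$\frac1{|H|}\sum_{g\in H}\overline{\chi_U(g)}\,\frac{\chi_N(g)}{\chi_N(1)},$$
and only the term $g=1$ survives in the limit. $\square$

## 2. The syzygy representation

Let $p_1,\dots,p_\mu$ be a minimal system of generators of the ideal $\mathfrak m$ of $R$. We consider their relations over $S$,
$$F:=\Big\{(s_1,\dots,s_\mu)\in S^\mu:\ \sum_i s_ip_i=0\Big\},$$
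with $G$ acting on each coordinate. Since $S$ has global dimension two, $F$ is free, of rank $\mu-1\geq1$. We call $W:=F/\mathfrak nF$ the *syzygy representation*. By Lemma 1.1,
$$\operatorname{Syz}^2_R(k)=F\cap R^\mu=F^G\cong\mathscr A(W).\tag{2.1}$$
In particular, $W$ does not depend on the chosen generators, up to isomorphism.

**Lemma 2.1.** *If some $(s_1,\dots,s_\mu)\in F$ has $s_1\notin\mathfrak n^2$, then $W$ is faithful.*

*Proof:* Averaging a relation over $G$ gives a relation over $R$ whose coefficients have the same constant terms. These vanish, because the $p_i$ are minimal generators. So the first coordinate maps $F$ into $\mathfrak n$, and it induces an equivariant map
$$W=F/\mathfrak nF\longrightarrow\mathfrak n/\mathfrak n^2=V.\tag{2.2}$$
By assumption its image is not zero. An element of $G$ acting trivially on $W$ fixes this image pointwise. Since $G$ is small, such an element is the identity. $\square$

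### 2.1. Kleinian singularities

The Kleinian singularities are the invariant rings of the cyclic, binary dihedral, binary tetrahedral, binary octahedral and binary icosahedral subgroups of $\operatorname{SL}(V)$. They are the classical double points $k[\![x,y,z]\!]/(z^2+f)$, where $f$ is respectively
$$xz-y^n,\qquad x^{n+1}+xy^2,\qquad x^3+y^4,\qquad x^3+xy^3,\qquad x^3+y^5,$$
with $n\geq2$ (see [LW12, Chapter 6]). We need only the following common feature:
$$\mathfrak m\text{ is minimally generated by }z,x,y,\quad\text{and}\quad R/(x,y)=k\oplus kz.\tag{2.3}$$
Remark 2.3 gives a proof of (2.3) that does not use the list.

**Theorem 2.2.** *For a Kleinian singularity, $W$ is faithful. In fact $W\cong V$.*

*Proof:* Let $B:=S/(x,y)S$. By exactness of invariants, $B^G=R/(x,y)=k\oplus kz$.

We compute the representation $\operatorname{Tor}_2^S(B,k)$ in two ways. The invariants $x,y$ are a system of parameters of $S$, so their Koszul complex resolves $B$. This gives the trivial representation $k$. The Koszul resolution $S\otimes_k\bigwedge^\bullet V$ of $k$ gives instead $\operatorname{soc}(B)\otimes_k\bigwedge^2V$, where $\operatorname{soc}(B)=(0:_B\mathfrak n)$.

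Since $G\subseteq\operatorname{SL}(V)$, the representation $\bigwedge^2V$ is trivial. Hence $\operatorname{soc}(B)$ is a line in $B^G=k\oplus kz$. It contains no unit, because $B\neq k$. Therefore $\operatorname{soc}(B)=kz$, and so
$$uz,\ vz\in(x,y)S.$$
Thus, for $(p_1,p_2,p_3)=(z,x,y)$, there are relations with first coordinates $u$ and $v$. Lemma 2.1 shows that $W$ is faithful. Moreover, (2.2) is surjective and $\dim_kW=2$, so $W\cong V$. $\square$

Over $\mathbb C$, this reflects two classical facts. Klein's third invariant is the Jacobian of the other two, and the Jacobian spans the socle of an Artinian complete intersection. The computation of Tor needs no derivatives, so it works in every characteristic prime to $|G|$.

**Remark 2.3.** Property (2.3) holds for every non-trivial $G\subseteq\operatorname{SL}(V)$ of order invertible in $k$. Since $k$ is infinite, $\mathfrak m$ has a reduction $J=(x,y)$. The Briançon–Skoda theorem [LS81] says that a two-generated ideal of a regular local ring contains the integral closure of its square. Hence $\mathfrak m^2\subseteq JS\cap R=J$.

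So $\mathfrak m/J$ lies in the socle of $R/J$, which is a line because $R$ is Gorenstein [Wat74]. Finally, $R$ has a non-free reflexive module by Lemma 1.1. It is therefore not regular, and $\mathfrak m$ needs three generators.

### 2.2. Cyclic singularities

Here we apply Lemma 2.1 to the relation used by Caminata and Katthän [CK16].

**Proposition 2.4.** *If $G$ is cyclic, then $W$ is faithful.*

*Proof:* We may assume $n=|G|>1$. Since $G$ is small, in suitable coordinates a generator acts by $u\mapsto\xi u$, $v\mapsto\xi^av$, where $\xi$ is a primitive $n$-th root of unity and $0<a<n$.

No power $u^j$ with $0<j<n$ is invariant. Hence neither $p_1=u^n$ nor $p_2=u^{n-a}v$ is a product of two non-constant invariant monomials. So both belong to the minimal system of monomial generators of $\mathfrak m$. Lemma 2.1 applies to the relation $vp_1-u^ap_2=0$. $\square$

## 3. Symmetric signature of Kleinian and cyclic singularities

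We can now prove the theorem stated in the introduction.

**Theorem 3.1.** *Let $R=S^G$ be a Kleinian or cyclic quotient singularity, and let $M$ be an indecomposable maximal Cohen–Macaulay $R$-module. Then*
$$s_\sigma(R,M)=\frac{\operatorname{rank}_RM}{|G|}\qquad\text{and}\qquad s_\sigma(R)=s_{d\sigma}(R)=\frac1{|G|}.$$

*Proof:* By Lemma 1.1, $M\cong\mathscr A(U)$ for an irreducible representation $U$ of dimension $\operatorname{rank}_RM$. The same lemma and (2.1) give $\mathscr S^q\cong\mathscr A(\operatorname{Sym}^qW)$, so
$$[\mathscr S^q:M]=[\operatorname{Sym}^qW:U],\qquad\operatorname{rank}_R\mathscr S^q=\dim_k\operatorname{Sym}^qW.$$
The representation $W$ is faithful by Theorem 2.2 or Proposition 2.4. Lemma 1.2 now gives the existence and the value of $s_\sigma(R,M)$. For $M=R$ we obtain $s_\sigma(R)$.

For the differential version, recall that $\pi:Y\to X$ is étale. Hence a $k$-derivation of $R$ extends uniquely to $\mathscr O_Y$, and so to $S=\Gamma(Y,\mathscr O_Y)$. By uniqueness, the extension is $G$-invariant. Conversely, invariant derivations of $S$ preserve $R$. Thus
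$$\Omega_{R/k}^*=\operatorname{Der}_k(R)\cong\operatorname{Der}_k(S)^G=\mathscr A(V^\vee),$$
where $V^\vee$ is the dual representation. Dualizing, we recover Martsinkovsky's isomorphism $\Omega_{R/k}^{**}\cong\mathscr A(V)$ [Mar90]. Since $V$ is faithful, the first paragraph applies with $V$ in place of $W$. $\square$

The argument for $s_{d\sigma}$ works for every small group, in agreement with [BC19, Theorem 2.8]. For $s_\sigma$, some hypothesis on $G$ is necessary. We show this with the third Veronese subring of $D_4$, whose F-signature function is considered in [CDS18, Example 5.2].

**Example 3.2.** Assume $\operatorname{char}k\neq2,3$, and let $i^2=-1$. Let $G$ be generated by the scalar matrices of order three and by the quaternion group, with generators
$$(u,v)\mapsto(iu,-iv),\qquad(u,v)\mapsto(iv,iu).$$
This is a small group of order $24$. The quadrics
$$a=uv,\qquad b=u^2+v^2,\qquad c=u^2-v^2$$
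are pairwise coprime eigenvectors for $G$, and $b^2-c^2=4a^2$.

Since $-1\in G$, the invariant polynomials are spanned by the invariant monomials in $a,b,c$. These are the monomials whose three exponents have the same parity and have sum divisible by three. Each is a product of copies of $abc$ and of cubic monomials in $a^2,b^2,c^2$. We set
$$p_1=b^4c^2,\qquad p_2=c^4a^2,\qquad p_3=a^4b^2,\qquad p_4=abc.$$
The cubic monomials in $a^2,b^2,c^2$ span a space of dimension four. Reducing modulo $a$, $b$ and $c$ shows that $p_1,p_2,p_3,p_4^2$ are linearly independent, so they form a basis of it. Hence $p_1,\dots,p_4$ generate $\mathfrak m$.

If $\sum s_jp_j=0$ in $S$, the same reductions give $a\mid s_1$, $b\mid s_2$ and $c\mid s_3$. Therefore the module of relations has the basis
$$(a,0,0,-b^3c),\qquad(0,b,0,-c^3a),\qquad(0,0,c,-a^3b).$$
No entry is a unit, so the $p_j$ are minimal generators.

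The three basis vectors transform under $G$ like $a$, $b$ and $c$. Thus $W\cong\operatorname{Sym}^2V$, which has kernel $\{\pm1\}$. Applying Lemma 1.1, and then Lemma 1.2 with $H=G/\{\pm1\}$, we find
$$s_\sigma(R)=\frac1{12}.$$
On the other hand, $s_{d\sigma}(R)=1/24$, and in prime characteristic the F-signature is also $1/24$.

## References

[Aus86] M. Auslander, *Rational singularities and almost split sequences*, Trans. Amer. Math. Soc. 293 (1986), 511–531.

[BC17] H. Brenner, A. Caminata, *The symmetric signature*, Comm. Algebra 45 (2017); arXiv:1602.07184.

[BC19] H. Brenner, A. Caminata, *Differential symmetric signature in high dimension*, Proc. Amer. Math. Soc. 147 (2019); arXiv:1711.07239.

[BD08] I. Burban, Y. Drozd, *Maximal Cohen–Macaulay modules over surface singularities*, in: Trends in Representation Theory of Algebras and Related Topics, EMS, 2008; arXiv:0803.0117.

[Cam16] A. Caminata, *The symmetric signature*, Ph.D. thesis, Universität Osnabrück; arXiv:1606.03309.

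[CDS18] A. Caminata, A. De Stefani, *F-signature function of quotient singularities*, arXiv:1804.01281.

[CHR65] S. U. Chase, D. K. Harrison, A. Rosenberg, *Galois theory and Galois cohomology of commutative rings*, Mem. Amer. Math. Soc. 52 (1965).

[CK16] A. Caminata, L. Katthän, *The symmetric signature of cyclic quotient singularities*, arXiv:1603.06427.

[Her78] J. Herzog, *Ringe mit nur endlich vielen Isomorphieklassen von maximalen, unzerlegbaren Cohen–Macaulay-Moduln*, Math. Ann. 233 (1978), 21–34.

[HL02] C. Huneke, G. Leuschke, *Two theorems about maximal Cohen–Macaulay modules*, Math. Ann. 324 (2002), 391–404.

[How89] R. Howe, *Asymptotics of dimensions of invariants for finite groups*, J. Algebra 122 (1989), 374–379.

[LS81] J. Lipman, A. Sathaye, *Jacobian ideals and a theorem of Briançon–Skoda*, Michigan Math. J. 28 (1981), 199–222.

[LW12] G. Leuschke, R. Wiegand, *Cohen–Macaulay Representations*, Math. Surveys Monogr. 181, Amer. Math. Soc., 2012.

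[Mar90] A. Martsinkovsky, *Almost split sequences and Zariski differentials*, Trans. Amer. Math. Soc. 319 (1990), 285–307.

[Sym00] P. Symonds, *Group actions on polynomial and power series rings*, Pacific J. Math. 195 (2000), no. 1.

[Wat74] K. Watanabe, *Certain invariant subrings are Gorenstein I*, Osaka J. Math. 11 (1974), 1–8.

[WY04] K. Watanabe, K. Yoshida, *Minimal relative Hilbert–Kunz multiplicity*, Illinois J. Math. 48 (2004), 273–294.

[YK88] Y. Yoshino, T. Kawamoto, *The fundamental module of a normal local domain of dimension 2*, Trans. Amer. Math. Soc. 309 (1988), 425–431.
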